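\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Alexander polynomials and ordinary singularities]
{Every Alexander polynomial comes from a curve with ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

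\subjclass[2020]{Primary 32S55; Secondary 14H50, 14E07, 32S35.}

\keywords{plane curve, Milnor fiber, monodromy, ordinary singularity, Zariski pair}

\begin{abstract}
We show that any reduced complex plane curve can be replaced by a curve having only ordinary multiple points, without changing the first cohomology of the Milnor fiber, its Hodge structure or its monodromy. In particular, the Alexander polynomial is unchanged. The construction respects combinatorial equivalence, and so it gives Zariski pairs of irreducible curves with ordinary singularities. In the opposite direction, we show that the Papadima--Suciu formula for line arrangements with double and triple points holds for all curves with ordinary double and triple points.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $f \in \C[x,y,z]$ be a square-free form of degree $d \geq 3$, let $C:f=0$ be the corresponding curve in $\PP^2$, and put $U=\PP^2 \setminus C$. The Milnor fiber $F: f=1$ in $\C^3$ carries the monodromy $h$, which is the multiplication by $\exp(2\pi i/d)$. The Alexander polynomial of $C$ is
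\begin{equation} \label{Delta}
\Delta_C(t)=\det (t\cdot Id -h^*|H^1(F,\C)).
\end{equation}
If $C$ has $r$ irreducible components, then $1$ is a root of multiplicity $r-1$. Two questions have been studied since Zariski \cite{Z}: which polynomials occur, and to what extent are they determined by the singularities of $C$? See \cite{L1}, \cite{OkaS}.

A singular point is \emph{ordinary} if its branches are smooth and pairwise transversal. Curves with only such points seem at first to form a very special class. For a nodal curve the group $\pi_1(U)$ is abelian \cite{Del}, \cite{Fu}, and hence $\Delta_C(t)=(t-1)^{r-1}$. For a line arrangement with only double and triple points, Papadima and Suciu \cite{PS} proved a combinatorial formula for $\Delta_C(t)$, after work of Libgober \cite{L2}. For any arrangement of non-concurrent lines, Xie, Yu and Zheng \cite{XYZ} showed that the roots of $\Delta_C(t)$ have order at most $5$. Moreover, ordinary singularities are the simplest ones from the point of view of the algorithm of Dimca and Sticlaru \cite{DSt}, being topologically homogeneous. The classical irreducible curves with $\Delta_C(t) \ne 1$, on the other hand, have cusps or worse singularities.

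Our first aim is to show that, for the Alexander polynomial, ordinary singularities are in fact the general case. Two curves have the same \emph{combinatorial type} if there are bijections between their components, their singular points and their local branches, which preserve the degrees of the components, the topological types of the singularities and all the incidences. The main result is the following.

\begin{thm} \label{thmMain}
Let $C$ be a reduced plane curve with arbitrary singularities. There is a reduced plane curve $C'$, having only ordinary singularities and the same number of irreducible components as $C$, whose Milnor fiber $F'$ satisfies
$$H^1(F',\Q) \simeq H^1(F,\Q)$$
as mixed Hodge structures with monodromy action. In particular,
$$\Delta_{C'}(t)=\Delta_C(t).$$
If $C_1$ and $C_2$ have the same combinatorial type, then $C_1'$ and $C_2'$ can be chosen to have the same combinatorial type.
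\end{thm}

By a theorem of M.~Noether, quadratic transformations turn any curve into one with ordinary singularities, see \cite[Section 7.4]{FuAC}. However, they can destroy the Alexander polynomial at the very first step, see Example \ref{exNoether}. We alternate them with branched coverings which make the multiplicities of the centers divisible by $d$. Such a covering has to treat all the bad points at the same time, since it multiplies the number of those which it does not treat, and its source has to be a rational surface. Kummer coverings and polynomial automorphisms are well known tools for constructing curves, see Hirano \cite{Hi}, Oka \cite{OkaT} and \cite{ACO}. The new point is to use them for the simplification of singularities.

The following consequences are proved in Section \ref{sec:ex}. We know of no earlier example of an irreducible curve with ordinary singularities and $\Delta_C(t) \neq 1$.

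\begin{cor} \label{corRoots}
A root of unity $\lambda \neq 1$ is a root of the Alexander polynomial of some irreducible curve with ordinary singularities if and only if the order of $\lambda$ is not a prime power.
\end{cor}

\begin{cor} \label{corPair}
There are two irreducible plane curves of the same degree, having only ordinary singularities and the same number of points of each multiplicity, whose Alexander polynomials are $t^2-t+1$ and $1$ respectively.
\end{cor}

Our second aim is to show that nothing of this kind happens when the multiplicities are at most $3$. For such a curve, consider the maps $\chi$ from the set of components to $\F_3$. Each local branch inherits a value from its component. Let $Z(C)$ be the space of those $\chi$ for which the two values at each node are equal, and the three values at each triple point add up to zero. It contains the constant maps, and we set $\beta(C)=\dim Z(C)-1$.

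\begin{thm} \label{thmTriple}
Let $C$ be a reduced plane curve with $r$ irreducible components, of any degrees, whose singularities are nodes and ordinary triple points. Then
$$\Delta_C(t)=(t-1)^{r-1}(t^2+t+1)^{\beta(C)} \quad \text{and} \quad \beta(C) \leq 2.$$
\end{thm}

For lines this is the theorem of Papadima and Suciu \cite{PS}. Our proof of the formula follows their idea of lifting classes modulo $3$ by means of pencils. Related modular bounds for general curves are given by Cogolludo-Agust\'in and M\u acinic \cite{CM}. The inequality $\beta(C)\leq 2$ is obtained in \cite{PS} from the non-realizability of certain matroids, and here it is obtained from Hodge theory.

We do not settle the open question of whether $\Delta_C(t)$ is combinatorially determined for all line arrangements. Corollary \ref{corPair} shows that a positive answer cannot follow just from the fact that their singularities are ordinary.

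\section{Cyclic coverings, Cremona transformations, and Milnor fiber cohomology} \label{sec2}

In this section and the next one we fix an integer $N\geq 2$. Let $C:f=0$ be a reduced curve whose degree $d$ is divisible by $N$, and let $\ell$ be a linear form. Adjoin to the function field $\C(\PP^2)$ an element $u$ such that
\begin{equation} \label{cyclic}
u^N=f/\ell^d.
\end{equation}
Let $Y_C$ be a smooth projective model of this field on which the automorphism $u \mapsto \exp(-2\pi i/N)u$ acts regularly. We set
$$V_N(C)=H^1(Y_C,\Q).$$
This is a Hodge structure with an automorphism, and it does not depend on the choices made.

\begin{lem} \label{lemV}
$V_N(C)$ is isomorphic to the direct summand of $H^1(F,\Q)$ on which the eigenvalues $\lambda$ of $h^*$ satisfy $\lambda^N=1$ and $\lambda \ne 1$.
\end{lem}

\begin{proof}
The quotient $F/\langle h^N \rangle$ is birational to $Y_C$, by $u=\ell^{-d/N}$. Hence $V_N(C)$ is the weight $1$ part of its first cohomology group. The invariant part $H^1(F,\Q)_1=H^1(U,\Q)$ is $\Q(-1)^{r-1}$. The complementary part $H^1(F,\Q)_{\ne 1}$ is pure of weight $1$. Indeed, by Zariski's Lefschetz theorem $H^1(F)$ embeds in the first cohomology of the section of $F$ by a general plane through the origin, and $h$ fixes all the points at infinity of this affine curve.
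\end{proof}

The next fact is classical.

\begin{lem} \label{lemLine}
Let $L$ be a line transversal to a reduced curve $D$, and let $\mathcal L$ be a rank one local system on $\PP^2 \setminus (D \cup L)$ with nontrivial monodromy about $L$. Then $H^1(\PP^2 \setminus (D \cup L),\mathcal L)=0$.
\end{lem}

\begin{proof}
The complement of $D \cup L$ in a small tubular neighborhood of $L$ is an oriented punctured disc bundle, so the meridian of $L$ is central in its fundamental group. The neighborhood contains a general line, hence this group maps onto $\pi_1(\PP^2 \setminus (D \cup L))$. A central element which acts by a scalar different from $1$ forces the group cohomology to vanish.
\end{proof}

The multiplicity of $C$ at an infinitely near point always means that of the strict transform. Call a point, proper or infinitely near, \emph{bad} if the multiplicity of $C$ there is at least $2$ and is not divisible by $N$. Let $\mu(C)$ be the largest multiplicity of a bad point, with $\mu(C)=0$ when there are none.

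\begin{definition}
A Cremona transformation $\sigma$ is \emph{admissible} for $C$ if $\sigma=\pi' \circ \pi^{-1}$, where $\pi,\pi':X \to \PP^2$ are compositions of point blow-ups such that
\begin{enumerate}
\item the multiplicity of $C$ at each center of $\pi$ is divisible by $N$, the value $0$ being allowed;
\item $\pi'$ contracts no component of the strict transform $\widetilde C \subset X$.
\end{enumerate}
In this case we write $\sigma(C)=\pi'(\widetilde C)$.
\end{definition}

\begin{lem} \label{lemCremona}
Let $\sigma$ be admissible for $C$. Then the degree of $\sigma(C)$ is divisible by $N$, one has $V_N(\sigma(C)) \simeq V_N(C)$, and the bad points of both curves are exactly the bad points of $\widetilde C$. In particular, $\mu(\sigma(C))=\mu(C)$.
\end{lem}

\begin{proof}
The coefficients of the divisor $\pi^*C-\widetilde C$ are divisible by $N$. Hence the class of $\widetilde C$ lies in $N \cdot \Pic(X)$. The degree of $\sigma(C)$ and its multiplicities at the centers of $\pi'$ are intersection numbers with $\widetilde C$, so they are divisible by $N$. Thus no center of $\pi$ or of $\pi'$ is bad, which proves the claim on bad points.

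It also follows that the two rational functions \eqref{cyclic} attached to $C$ and to $\sigma(C)$ have divisors on $X$ congruent to $\widetilde C$ modulo $N$. Since $\Pic(X)$ has no torsion, their quotient is an $N$-th power. Therefore they define the same cyclic extension, with the same automorphism.
\end{proof}

We use two types of admissible transformations. The first one is Noether's.

\begin{ex} \label{exQuad}
Let $p\in \PP^2$ be a point where $C$ has multiplicity $m \geq 0$. Choose two general points $q_1,q_2$, and let $Q_p$ be the quadratic transformation with base points $p,q_1,q_2$. The lines $pq_i$ are not tangent to $C$ at $p$ and are transversal to $C$ elsewhere, while the line $q_1q_2$ is transversal to $C$. The curve $Q_p(C)$ has degree $2d-m$. Its singularities are those of the strict transform of $C$ in the blow-up of $p$, together with ordinary points of multiplicities $d$, $d-m$, $d-m$, which are the images of the three lines. The transformation $Q_p$ is admissible when $N$ divides $m$.
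\end{ex}

\begin{lem} \label{lemQuad}
For any $d$ and $m$, every root $\lambda$ of the Alexander polynomial of $Q_p(C)$ satisfies $\lambda^d=\lambda^m=1$.
\end{lem}

\begin{proof}
One has $\lambda^{2d-m}=1$. Let $\mathcal L$ be the local system on the complement of $Q_p(C)$ with monodromy $\lambda$ about each component. Then $H^1(\mathcal L) \ne 0$, and this remains true on any nonempty Zariski open subset. Using $Q_p$, we may take for this subset the complement of $C$ and of the three lines $pq_1$, $pq_2$, $q_1q_2$. The line $q_1q_2$ is the exceptional divisor of a point of multiplicity $d$, so the monodromy about it is $\lambda^d$. This line is transversal to the union of the other curves. Lemma \ref{lemLine} gives $\lambda^d=1$, and hence $\lambda^m=1$.
\end{proof}

The second type of transformation puts any set of singular points on a line, with prescribed contacts.

\begin{lem} \label{lemStraight}
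Let $S$ be a nonempty set of singular points of $C$, let $\gamma_p$ be a smooth curve germ at each $p \in S$, and let $s\geq 2$. There are an admissible transformation $\sigma$ and a line $L$, not contained in $\sigma(C)$, with the following properties.
\begin{enumerate}
\item $\sigma$ is an isomorphism near each singular point of $C$.
\item $L$ has intersection multiplicity at least $s$ with each germ $\sigma(\gamma_p)$.
\item Outside $\sigma(S)$, the line $L$ meets $\sigma(C)$ transversally at smooth points.
\item The curve $\sigma(C)$ has only one new singular point. Neither this point nor any point infinitely near to it is bad.
\end{enumerate}
\end{lem}

\begin{proof}
Choose general affine coordinates $x,y$. Then the line at infinity is transversal to $C$, the point $o=(0:1:0)$ is not on $C$, the points $p \in S$ have distinct coordinates $x_p$, and each $\gamma_p$ is a graph $y=g_p(x)$. Put
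$$P(x)=\prod_{p \in S}(x-x_p)^s, \qquad e=\deg P=s|S|.$$
Let $\phi_0$ be the polynomial of degree less than $e$ which is congruent to $g_p$ modulo $(x-x_p)^s$ for all $p$. For a general constant $c$, set
$$\phi=\phi_0+cP, \qquad \sigma(x,y)=(x,y-\phi(x)), \qquad L:y=0.$$
Both $\sigma$ and $\sigma^{-1}$ have $o$ as their only point of indeterminacy, and both send the rest of the line at infinity to $o$. Since $o \notin C$, the map $\sigma$ is admissible, and $\sigma(C)$ meets the line at infinity only at $o$. Properties (1) and (2) are clear. Property (4) follows from Lemma \ref{lemCremona}, because $C$ is smooth at infinity.

Since $o \notin L$, it is enough to check (3) in the affine plane, for the graph of $\phi$ and the curve $C$. The only point of this graph with $x=x_p$ is $p$. The other intersection points form the fiber over $c$ of the function $(y-\phi_0)/P$ on $C \cap \{P \neq 0\}$. For a general $c$, this fiber is finite and reduced, and it avoids the singular points.
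\end{proof}

\section{Kummer coverings and plane curve singularities} \label{sec3}

Let $L$ be a line which is not a component of $C$. Choose two general lines $L_1,L_2$, and coordinates in which $L,L_1,L_2$ are the coordinate lines. The \emph{Kummer covering of exponent $M$ along $L$} is the map
$$\kappa:\PP^2 \to \PP^2, \qquad \kappa(x:y:z)=(x^M:y^M:z^M).$$
Its Galois group $G=(\Z/M)^2$ is generated by the inertia groups of $L_1$ and $L_2$. This is why the next result needs no assumption on the position of $L$.

\begin{lem} \label{lemKummer}
The curve $\kappa^*C$ is reduced of degree $Md$, it has as many irreducible components as $C$, and $V_N(\kappa^*C) \simeq V_N(C)$.
\end{lem}

\begin{proof}
No component of $C$ is in the branch locus, so $\kappa^*C$ is reduced. Each component of $C$ meets $L_1$ and $L_2$ transversally. Hence the covering induced on it has monodromy group $G$, and its preimage is irreducible.

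The function field of $Y_{\kappa^*C}$ is the compositum of the extension \eqref{cyclic} and of the extension defined by $\kappa$. It is Galois with group $\Z/N \times G$, because the first extension is totally ramified along $C$ and the second is unramified there. Thus $V_N(C)=V_N(\kappa^*C)^G$.

Consider a character of $\Z/N \times G$ which is nontrivial on $G$. The corresponding eigenspace in $H^1(Y_{\kappa^*C},\C)$ embeds in the first cohomology of a rank one local system on the complement of $C \cup L \cup L_1 \cup L_2$. The extension \eqref{cyclic} is unramified along $L_1$ and $L_2$, so the inertia groups of these lines generate $\{0\} \times G$. The local system has therefore nontrivial monodromy about one of them, and the eigenspace vanishes by Lemma \ref{lemLine}.
\end{proof}

Over a smooth point of $C$ where $C$ is transversal to the branch locus, the curve $\kappa^*C$ is smooth. Near a point of $L \setminus (L_1 \cup L_2)$, each sheet of $\kappa$ amounts to taking an $M$-th root of a local equation of $L$. The following local result shows that two such operations lower the multiplicities of the bad points.

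\begin{lem} \label{lemLocal}
Let $(C,0)\subset (\C^2,0)$ be a reduced germ of multiplicity $m \geq 2$, not tangent to the line $x=0$. Let $M$ be a positive multiple of $N \cdot m!$, and let $(C_1,0)$ be the pull-back of $(C,0)$ by $x=w^M$.
\begin{enumerate}
\item The germ $(C_1,0)$ has $m$ smooth branches, all transversal to $w=0$. The least intersection multiplicity $k$ of two of them is divisible by $N$.
\item There is a smooth germ $\gamma:v=0$ which has intersection multiplicity exactly $k$ with each branch of $(C_1,0)$. Any smooth germ meeting $\gamma$ with multiplicity greater than $k$ has the same property.
\item Let $\gamma$ be any germ as in (2), let $K$ be a positive multiple of $k$, and let $(C_2,0)$ be the pull-back of $(C_1,0)$ by $v=z^K$. Then every bad point of $(C_2,0)$ has multiplicity less than $m$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Newton--Puiseux theorem, $(C,0)$ has an equation
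$$\prod_{i=1}^m \bigl(y-\psi_i(x^{1/m!})\bigr)=0,$$
where the $\psi_i$ are distinct convergent series. The branches of $(C_1,0)$ are the graphs $y=\phi_i(w)$, with $\phi_i(w)=\psi_i(w^{M/m!}) \in \C\{w^N\}$. This proves (1), since $k=\min_{i \neq j} \ord(\phi_i-\phi_j)$. For (2), take $v=y-\phi_1(w)+cw^k$ with $c$ general.

Since $k \geq 2$, any germ $\gamma$ as in (2) is transversal to $w=0$, and $w,v$ are local coordinates. In these coordinates the branches are
$$v=w^kc_i(w), \qquad i=1,\dots,m,$$
where the numbers $c_i(0)$ are nonzero and, by the definition of $k$, not all equal. Put $a=K/k$. The curve $z^K=w^kc_i(w)$ consists of $k$ smooth branches
\begin{equation} \label{branches}
w=bz^a+\text{higher order terms},
\end{equation}
one for each solution $b$ of $b^kc_i(0)=1$. All the $mk$ branches of $(C_2,0)$ pass through the origin and through the next $a-1$ infinitely near points on $w=0$. These $a$ points have multiplicity $mk$, which is divisible by $N$.

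After they are blown up, branches with different values of $b$ are disjoint. A given value of $b$ occurs at most once for each index $i$, and it does not occur for all $i$. Since the branches are smooth, all the remaining infinitely near points have multiplicity at most $m-1$.
\end{proof}

\section{The algorithm} \label{sec4}

Let $C$ be the curve in Theorem \ref{thmMain}, and fix $N=\deg C$ for the whole section. We replace $C$ repeatedly by its image under an admissible transformation or by its pull-back under a Kummer covering, and we keep the name $C$ for the current curve. By Lemmas \ref{lemCremona} and \ref{lemKummer}, these operations preserve $V_N(C)$, the number of components, and the divisibility of the degree by $N$.

\medskip
\noindent {\bf Step 0.} Apply $Q_p$ for a general point $p \in \PP^2$. The new curve has an ordinary point of multiplicity exactly $N$. Such a point will be present at all later stages, since Steps 1 and 2 below are local isomorphisms over the ordinary points whose multiplicity is divisible by $N$.

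\medskip
\noindent {\bf Step 1.} As long as there is a non-ordinary singular point $p\in \PP^2$ whose multiplicity is divisible by $N$, apply $Q_p$. By Example \ref{exQuad}, this decreases the number of singular points, proper or infinitely near, which lie over the non-ordinary points of $C$. Hence the process stops. It does not change $\mu(C)$.

Now let $S \subset \PP^2$ be the set of proper bad points. Every singular point outside $S$ is ordinary, with multiplicity divisible by $N$. If $S$ is empty, go to Step 3.

\medskip
\noindent {\bf Step 2.} Put $\mu=\mu(C)$, so that all the points of $S$ have multiplicity at most $\mu$. At each of them choose a smooth germ not tangent to $C$. Apply Lemma \ref{lemStraight} to these germs with $s=2$, and then take the Kummer covering of exponent $M=N\cdot \mu!$ along the resulting line. Let $S_1$ be the preimage of $S$. The germs of the new curve at the points $p\in S_1$ are as in Lemma \ref{lemLocal} (1), with integers $k=k_p$.

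At each $p \in S_1$ choose a germ as in Lemma \ref{lemLocal} (2). Apply Lemma \ref{lemStraight} to these germs with $s=1+\max k_p$, and then take the Kummer covering along the resulting line whose exponent $K$ is the least common multiple of the $k_p$.

By Lemma \ref{lemLocal} (3), the bad points lying over $S$ now have multiplicity less than $\mu$. There are no other bad points. Indeed, the two Cremona transformations create none, by Lemma \ref{lemStraight} (4). Away from $S$ and its preimages, the two coverings only produce copies of existing singularities, by Lemma \ref{lemStraight} (3). Thus $\mu(C)$ has strictly decreased. Return to Step 1.

\medskip
\noindent {\bf Step 3.} Apply $Q_p$, where $p$ is an ordinary point of multiplicity exactly $N$. Call the resulting curve $C'$.

\subsection{Proof of Theorem \ref{thmMain}}

Each pass through Step 2 decreases $\mu(C)$, so we reach Step 3. At that moment all the singularities are ordinary, and by Example \ref{exQuad} the same holds for $C'$. We have seen that $C'$ has as many components as the original curve $C$, and that $V_N(C')\simeq V_N(C)$.

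Since $N=\deg C$, Lemma \ref{lemV} gives $V_N(C)=H^1(F,\Q)_{\ne 1}$. The degree of $C'$ is larger than $N$. However, by Step 3 and Lemma \ref{lemQuad}, every root of $\Delta_{C'}(t)$ satisfies $\lambda^N=1$. Hence also $V_N(C')=H^1(F',\Q)_{\ne 1}$. The invariant parts are both equal to $\Q(-1)^{r-1}$, and this proves the first claim.

For the last claim, run the algorithm for $C_1$ and $C_2$ in parallel, always choosing corresponding points. It is enough to check that the combinatorial type after each operation depends only on the type before it. Then the integers $s$, $e$, $M$ and $K$ are the same for the two curves as well. Let $d_j$ be the degrees of the components.

(i) Consider $Q_p$, and let $m_j$ be the multiplicities of the components at $p$. The new degrees are $2d_j-m_j$. At the three new ordinary points, the $j$-th component has $d_j$, $d_j-m_j$ and $d_j-m_j$ branches. The singularities obtained by blowing up $p$ are determined by the topological type of $(C,p)$.

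(ii) Consider the map $\sigma$ of Lemma \ref{lemStraight}. The new degrees are $ed_j$. The map $\sigma^{-1}$ is resolved by a sequence of blow-ups over $o$ whose proximity relations depend only on $e$, and one of the exceptional curves is the original line at infinity. On this resolution, the $j$-th component meets that curve transversally at $d_j$ points, all these points are distinct, and no other exceptional curve is met. This determines the type of the new singularity.

(iii) A Kummer covering of exponent $M$ multiplies the degrees by $M$. A singular point off $L$ is replaced by $M^2$ copies of itself, and a singular point on $L$ has $M$ preimages. At these preimages all the branches are smooth, so it remains to know their mutual intersection multiplicities. We use the notation in the proof of Lemma \ref{lemLocal}. For the first covering they are the numbers $\ord(\phi_i-\phi_j)$. These are $M$ times the orders of the differences of the Puiseux expansions of $(C,0)$ in transversal coordinates, which are topological invariants. For the second covering, two branches \eqref{branches} meet with multiplicity $a$ if their values of $b$ differ. If they have the same value of $b$ and come from the indices $i$ and $j$, they meet with multiplicity
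$$a\bigl(1+\ord(c_i-c_j)\bigr)=a\bigl(1+\ord(\phi_i-\phi_j)-k\bigr).$$

In each case, a new branch lies on the component corresponding to the one it comes from. Theorem \ref{thmMain} is proved. \qed

\section{The case of double and triple points} \label{sec5}

We begin with an inequality valid for any curve $C$ with ordinary singularities. Let $\lambda \neq 1$ be a $d$-th root of unity. In this section $N$ denotes its order, and we put $g=\dim H^{1,0}(F)_{\lambda}$.

Let $p$ be a singular point of multiplicity $m_p$, and let $f_p(x,y)$ be the initial form of $f$ at $p$. If $N$ does not divide $m_p$, set $\rho_p=0$. Otherwise, let $\Gamma_p$ be the smooth projective model of the curve
$$\tau^N=f_p(1,s),$$
with the automorphism $\tau \mapsto \exp(-2\pi i/N)\tau$, and set $\rho_p=\dim H^{1,0}(\Gamma_p)_{\lambda}$. One has $\dim H^1(\Gamma_p,\C)_\lambda=m_p-2$, so $\rho_p \leq m_p-2$.

\begin{prop} \label{propIneq}
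With this notation,
$$\frac{g}{g+1}\, d^2 \leq \sum_p \frac{\rho_p}{\rho_p+1}\, m_p^2 .$$
\end{prop}

The class $i\,\omega\wedge \overline\omega$ of a single $1$-form is used for line arrangements in \cite{XYZ}. Here we average over all the forms, as in the proof of the Welch bounds \cite{W}.

\begin{proof}
Assume $g>0$. Let $X$ be the blow-up of $\PP^2$ at the singular points of $C$, with exceptional curves $E_p$, and let $H$ be the class of a line. The total transform of $C$ has normal crossings. Hence the normalization $\overline Y$ of $X$ in the field \eqref{cyclic} has only cyclic quotient singularities. Let $Y$ be its minimal resolution, let $q:Y \to X$ be the projection, and put $W=H^{1,0}(Y)_\lambda$. By Lemma \ref{lemV}, $\dim W=g$.

For $\omega \in W$, the class of $i\,\omega\wedge \overline\omega$ is invariant under $\Z/N$. It has degree zero on the exceptional curves of $Y \to \overline Y$, which are rational. Therefore it is equal to $q^*T$ for a class
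$$T=n(\omega)H-\sum_p n_p(\omega)E_p \in H^2(X,\R).$$
Here $n=T\cdot H$ and $n_p=T \cdot E_p$ are positive semidefinite Hermitian forms on $W$.

The form $\omega$ restricts to zero on any curve which is fixed pointwise by a nontrivial element of $\Z/N$. This applies to the curves dominating the components of the strict transform $\widetilde C$, and to the curves dominating $E_p$ when $N$ does not divide $m_p$. When $N$ divides $m_p$, the curve dominating $E_p$ is $\Gamma_p$. It follows that $n_p$ has rank at most $\rho_p$, and that $T \cdot \widetilde C=0$. Clearly $T^2=0$ as well. The last two equalities read
\begin{equation} \label{twoeq}
\sum_p m_p\, n_p(\omega)=d\, n(\omega), \qquad \sum_p n_p(\omega)^2=n(\omega)^2.
\end{equation}
If $n(\omega)=0$, then $T=0$ by \eqref{twoeq}, and so $\omega=0$. Thus $n$ is positive definite, and we write each $n_p$ as a matrix $A_p$ in an $n$-orthonormal basis.

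On the unit sphere of $W$, the mean values of $n_p$ and $n_p^2$ are
$$\frac{\tr A_p}{g} \qquad \text{and} \qquad \frac{(\tr A_p)^2+\tr (A_p^2)}{g(g+1)}.$$
Moreover, $\tr (A_p^2) \geq (\tr A_p)^2/\rho_p$ when $\rho_p>0$. Summing over these points, we get from \eqref{twoeq}
$$\sum_p m_p \tr A_p=dg, \qquad \sum_p \frac{\rho_p+1}{\rho_p}(\tr A_p)^2 \leq g(g+1).$$
The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thmTriple}}

The multiplicity of a root $\lambda\neq 1$ of $\Delta_C(t)$ is
$$m(\lambda)=\dim H^{1,0}(F)_{\lambda}+\dim H^{1,0}(F)_{\overline\lambda}.$$
If $\lambda^3 \ne 1$, then all the numbers $\rho_p$ vanish for $\lambda$ and for $\overline \lambda$, so $m(\lambda)=0$ by Proposition \ref{propIneq}.

Let $\lambda$ have order $3$, and assume that $3$ divides $d$. All the triple points give the same elliptic curve $\Gamma_p$ with the same automorphism. Hence, for one of the two eigenvalues $\lambda$ and $\overline \lambda$, all the $\rho_p$ vanish. For the other one, $\rho_p=1$ at each of the $t_3$ triple points, and $g=m(\lambda)$. B\'ezout's theorem for $C$ and a general polar curve gives $6t_3 \leq d(d-1)$. Therefore
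$$\frac{g}{g+1}\,d^2 \leq \frac92\, t_3 <\frac34\, d^2,$$
and so $m(\lambda) \leq 2$. It remains to show that $m(\lambda)=\beta(C)$ for any $d$.

Let $\chi \in Z(C)$ be non-constant. For $j \in \F_3$, let $f_j$ be the product of the irreducible factors of $f$ on which $\chi$ takes the value $j$. Two branches with different values can meet only at a triple point, and then all three values occur there. So the three curves $f_j=0$ are nonempty, and any two of them meet transversally in the same set of points. By B\'ezout's theorem they have the same degree, and by Noether's $AF+BG$ theorem
\begin{equation} \label{pencil}
f_2=af_0+bf_1 \quad \text{for some } a,b \in \C^*.
\end{equation}
In particular, if $3$ does not divide $d$, then $\beta(C)=0=m(\lambda)$.

Now let $3$ divide $d$, and put $R=\Z[\lambda]$, so that $R/(1-\lambda)=\F_3$. Let $\mathcal Z$ be the set of actions of $\pi_1(U)$ on $R$ in which each meridian acts by a map $z \mapsto \lambda z+b$ with $b \in R$. This is the module of $1$-cocycles of $\pi_1(U)$ with coefficients in $R$, twisted by $\lambda$. It is free of rank $m(\lambda)+1$ over $R$. The residue of $b$ modulo $1-\lambda$ is invariant under conjugation. Hence each element of $\mathcal Z$ defines a map from the set of components to $\F_3$.

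This map lies in $Z(C)$. At a node the two meridians commute, so they have the same $b$. At a triple point the product of the three meridians is central in the local fundamental group. It acts as the translation by $b_1+\lambda b_2+\lambda^2b_3$ and commutes with a nontrivial rotation, so this sum is zero. We thus get a linear map
\begin{equation} \label{reduction}
\mathcal Z/(1-\lambda)\mathcal Z \longrightarrow Z(C).
\end{equation}
It is injective, because the meridians generate $\pi_1(U)$.

The rotations about the point $1/(1-\lambda)$ give the constant map $1$. For a non-constant $\chi$, the relation \eqref{pencil} shows that $f_0/f_1$ maps $U$ to the complement of three points in $\PP^1$. The fundamental group of this complement is generated by meridians $\gamma_0,\gamma_1,\gamma_2$ with the single relation $\gamma_0\gamma_1\gamma_2=1$, and a meridian of $f_j=0$ is sent to a conjugate of $\gamma_j$. Let $\gamma_j$ act by $z \mapsto \lambda z+b_j$, where
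$$(b_0,b_1,b_2)=(0,1,-\lambda^2).$$
Then $b_0+\lambda b_1+\lambda^2b_2=0$, and the induced element of $\mathcal Z$ reduces to $\chi$. So \eqref{reduction} is an isomorphism, and $m(\lambda)=\beta(C)$. \qed

\begin{rk}
The value $\beta(C)=2$ is attained by the nine lines
$$(x^3-y^3)(y^3-z^3)(x^3-z^3)=0,$$
see \cite{PS}. They have $12$ triple points, and both sides of the inequality in Proposition \ref{propIneq} are equal to $54$.
\end{rk}

\section{Further examples} \label{sec:ex}

\subsection{Torus type curves and the proof of Corollary \ref{corRoots}}

By a theorem of Zariski, the Alexander polynomial of an irreducible curve has no root of prime power order, see \cite{Z}, \cite{L1}. Conversely, write the order of $\lambda$ as $ab$, with $a,b \geq 2$ coprime. For general forms $A$ and $B$ of degrees $b$ and $a$ respectively, the curve $C:A^a+B^b=0$ is irreducible and
$$\Delta_C(t)=\frac{(t^{ab}-1)(t-1)}{(t^a-1)(t^b-1)},$$
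see \cite{OkaS}. This polynomial vanishes at $\lambda$. Theorem \ref{thmMain} gives an irreducible curve $C'$ with ordinary singularities and the same Alexander polynomial. \qed

\medskip

The group $\pi_1(\PP^2 \setminus C')$ is then infinite and non-abelian, since its abelianization is finite while a finite covering has positive first Betti number. Note also that the multiplicities in Theorem \ref{thmMain} cannot be bounded independently of $C$. By Proposition \ref{propIneq}, a root of order $N$ requires a point whose multiplicity is divisible by $N$.

\subsection{Zariski's sextics and the proof of Corollary \ref{corPair}}

There are two irreducible sextics with six cusps and no other singularities, such that the cusps lie on a conic for the first one and not for the second one. Their Alexander polynomials are $t^2-t+1$ and $1$, see \cite{L1}, \cite{OkaS}. They have the same combinatorial type, so the last claim of Theorem \ref{thmMain} gives the required pair. \qed

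\begin{ex} \label{exNoether}
Let $C$ be the first of these sextics and let $p$ be one of its cusps. By Lemma \ref{lemQuad}, any root of the Alexander polynomial of $Q_p(C)$ satisfies $\lambda^2=1$. Since $Q_p(C)$ is irreducible, this polynomial is $1$. Thus the first step of Noether's procedure already loses the factor $t^2-t+1$.

The coverings in Step 2 avoid this loss. Their effect is visible with the smallest possible exponents: the substitutions $x=w^2$ and $y=z^3$ turn the cusp $y^2=x^3$ first into the two smooth branches $y=\pm w^3$, and then into the ordinary point $z^6=w^6$. The multiplicity of this point is divisible by $6$, the order of the roots which have to be preserved.
\end{ex}

\end{document}
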